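\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dhs}{d_{\mathrm{hs}}}
\newcommand{\dcf}{d_{\mathrm{cf}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\mixtv}{\textsc{MixGaussianTV}}

\begin{document}

\title{A Closed-Form Approximation of the Total Variation Distance\\
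between Gaussian Location Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ and $Q$ be mixtures of Gaussians in $\R^n$ with a common covariance matrix and
$k$ components between them. We prove that
\[
  \frac{M}{2k}\;\le\;\dtv(P,Q)\;\le\;\frac{\sqrt k}{2}\,M,
\]
where $M^2$ is an explicit sum of $k^2$ terms: $M$ is the Gaussian-kernel maximum mean
discrepancy of the two mixing measures. The constants do not depend on the dimension, the
weights, or the size and separation of the means, and a loss polynomial in $k$ is
unavoidable. Earlier dimension-free formulas for mixtures covered two components, or lost a
factor at least exponential in $k$. The result gives a deterministic polynomial-time
$k^{3/2}$-approximation, and a short importance sampling algorithm with relative error
$\epsilon$. It also implies that a single halfspace witnesses a $k^{-O(\log k)}$ fraction of
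the distance, however small the distance is. The main tool is a dimension-free Nikolskii
inequality for sums of $k$ exponentials, which we derive from Gaussian hypercontractivity.
\end{abstract}

\section{Introduction}

The total variation (TV) distance $\dtv(P,Q)=\sup_S|P(S)-Q(S)|$ measures how well one sample
can tell $P$ from $Q$. In high dimension it is hard to read off from the parameters of the
distributions. Exact computation is \#P-complete already for products of Bernoulli
distributions \citep{BGMMPV23}. Plain Monte Carlo estimation has additive error, which says
nothing when the distance is exponentially small. One therefore looks for approximations with
\emph{relative} error.

For two Gaussians there are two complementary answers. Closed-form expressions give the
distance up to a constant factor in every dimension \citep{DMR18,AAL23}, and they are widely
used as a step in other proofs. \citet{BFS25} gave polynomial-time algorithms that reach any
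relative error $\epsilon$. Among the directions they left open is that of
\emph{Gaussian-perturbed} distributions.

The basic case of this question is a finitely supported distribution perturbed by Gaussian
noise, that is, a Gaussian location mixture. The new difficulty is cancellation. Two mixtures
with quite different components can agree in many moments, and their distance is then far
smaller than the distance between any two components. Bounds that match components to
components cannot detect this. Bounds that compare moments can, but the known ones lose a
factor at least exponential in the number of components and need the means to be bounded.

\subsection{Our Contribution}

We show that one simple formula accounts for every possible cancellation, up to a small
polynomial in the number of components. The setting is as follows.

\begin{problem}[\textbf{\mixtv}]\label{prob:main}
\textbf{INPUT}: A positive definite $n\times n$ matrix $\Sigma$, distinct means
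$\mu_1,\dots,\mu_k\in\R^n$, probability vectors $\alpha,\beta\in\R^k$, and $\epsilon\in(0,1)$.
\textbf{OUTPUT}: A number in $[(1-\epsilon)D,(1+\epsilon)D]$, where $D=\dtv(P,Q)$ and
\[
  P=\sum_{i=1}^k\alpha_i\,\cN(\mu_i,\Sigma),\qquad Q=\sum_{i=1}^k\beta_i\,\cN(\mu_i,\Sigma).
\]
\end{problem}

Weights may be zero, so the two mixtures need not share any mean. We have $D=0$ exactly when
$\alpha=\beta$. We exclude this case, so $k\ge2$. Put $c=\alpha-\beta$ and define $M\ge0$ by
\begin{equation}\label{eq:M}
  M^2=\sum_{i,j=1}^k c_ic_j\exp\Big(-\tfrac14(\mu_i-\mu_j)^T\Sigma^{-1}(\mu_i-\mu_j)\Big).
\end{equation}
This is the maximum mean discrepancy \citep{GBRSS12} of the mixing measures for a Gaussian
kernel. Equivalently, $M$ is the $L^2$ distance between the densities of $P$ and $Q$, divided
by the $L^2$ norm of one component.

\paragraph{A Closed-Form Approximation} Our main result is the following.

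\begin{theorem}\label{thm:main}
For every instance of \mixtv,
\[
  \frac{M}{2k}\;\le\;\dtv(P,Q)\;\le\;\frac{\sqrt k}{2}\,M .
\]
In particular, $\dtv(P,Q)$ can be approximated deterministically within a factor $k^{3/2}$
using $O(n^3+nk^2)$ operations.
\end{theorem}

The upper bound is a standard argument, and the new part is the lower bound. It is a
deconvolution inequality with a linear rate: if two mixtures are at TV distance $D$, then
their \emph{mixing measures} are at kernel distance at most $2kD$.

The upper bound is sharp for every even $k$. The factor $k$ in the lower bound cannot be
replaced by $o(\sqrt k)$. Moreover, no Euclidean norm of $c$ approximates $D$ in general
within a factor better than $\sqrt{\lfloor k/2\rfloor}$. These claims are proved in
Proposition~\ref{prop:tight}.

\paragraph{One-Dimensional Tests} The optimal test between two mixtures is a nonlinear
function of up to $k-1$ coordinates. The usual way to prove a lower bound on $D$ is to use a
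much simpler test, namely a halfspace or one value of the characteristic function. Let
\[
  \dhs=\sup_{\text{halfspaces }H}|P(H)-Q(H)|,\qquad
  \dcf=\sup_{\xi\in\R^n}\big|\Ex_{X\sim P}\,e^{\im\xi^TX}-\Ex_{X\sim Q}\,e^{\im\xi^TX}\big| .
\]
Clearly $\dhs\le D$ and $\dcf\le2D$. We show that these tests lose at most a quasi-polynomial
factor.

\begin{theorem}\label{thm:halfspace}
Let $\Lambda_k=(2\sqrt k)^{\lceil\log_2k\rceil+3}$. For every instance of \mixtv, we have
$D\le\Lambda_k\,\dcf$ and $D\le\Lambda_k\,\dhs$.
\end{theorem}

\paragraph{Computational model} As in \citet{BFS25}, we count operations on a real RAM that
has square roots and logarithms and can draw a $\mathrm{Bernoulli}(p)$ bit in one step. We
also charge one step for each evaluation of $\exp$ or of the Gaussian distribution function.
The deterministic algorithm does not need this idealization. Since $M^2\ge4D^2/k$, evaluating
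the terms of \eqref{eq:M} to $O(\log(k/D))$ binary places determines $M$ within one percent.

Theorem~\ref{thm:main} bounds the variance of a natural importance sampling estimator, and
this yields any desired relative error. Let $R=\max_i\|\Sigma^{-1/2}(\mu_i-\mu_1)\|$.

\begin{theorem}\label{thm:fpras}
A randomized algorithm solves \mixtv{} with probability at least $1-\delta$ using
\[
  O\Big(n^3+nk^2+\frac{k^5}{\epsilon^2}\log\frac{k(R+2)}{\epsilon D}\log\frac2\delta\Big)
\]
operations.
\end{theorem}

\paragraph{General Gaussian-Perturbed Distributions} Finite support is not essential. Let
$\alpha,\beta$ be arbitrary Borel probability measures on $\R^n$, and let
\[
  M^2=\iint e^{-\|a-b\|^2/4}\,d(\alpha-\beta)(a)\,d(\alpha-\beta)(b).
\]
The integral operator with kernel $e^{-\|a-b\|^2/8}$ on $L^2(\frac{\alpha+\beta}2)$ has
eigenvalues $\lambda_1\ge\lambda_2\ge\dots\ge0$ that sum to one. Put
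$\eta_r=\sum_{j>r}\lambda_j$. The number of components can then be replaced by an effective
rank.

\begin{theorem}\label{thm:general}
Let $P=\alpha*\cN(0,I_n)$ and $Q=\beta*\cN(0,I_n)$. For every integer $r\ge1$,
\[
  \frac{M}{2(r^2+r+2)}-5\sqrt{\eta_r}\;\le\;\dtv(P,Q)\;\le\;\frac{\sqrt r}{2}M+2\sqrt{\eta_r}.
\]
\end{theorem}

For example, consider mixtures whose components have covariances $I_n+S_i$, where the matrices
$S_i\succeq0$ have bounded rank and bounded norm but need not commute. Then $M$ determines the
TV distance up to a factor polynomial in $k$ and $\log(2k/M)$; see Remark~\ref{rem:ppca}.

\subsection{Discussion and Related Work}

The closest earlier work is that of \citet{DMPR22}. They gave closed-form lower bounds for
equally weighted mixtures of two Gaussians with a shared covariance, using a one-dimensional
projection and the characteristic function. They pointed out instances on which their bound
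does not match the known upper bound, and asked for tight bounds there. With $k\le4$,
Theorem~\ref{thm:main} gives $M/8\le D\le M$ for all such pairs and for arbitrary weights.
Theorem~\ref{thm:halfspace} shows that the characteristic function method is accurate up to
$k^{O(\log k)}$ for every $k$.

For general $k$, \citet{DWYZ23} compared the Hellinger, KL and $\chi^2$ divergences with
differences of moment tensors. Their bounds are dimension-free, but they need bounded means
and lose factors at least exponential in $k$. For compactly supported mixing measures,
\citet{LM26} compare these three divergences with one another, and \citet{JG26} bound the
Hellinger distance by $D^{1-o(1)}$. \citet{RV17} proved polynomial identifiability when the
means are separated by a large multiple of $\sqrt{\log k}$. The $L^2$ distance has long been
used in practice to compare Gaussian mixtures, because it has a closed form \citep{JV11}. To
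our knowledge, it was not known to be polynomially equivalent to the TV distance in high
dimension.

On the algorithmic side, the approximation schemes for product distributions
\citep{FGJW23,FLL24} have been extended to mixtures of $k$ products on a finite alphabet.
The randomized algorithm of \citet{FFYZ26} and the deterministic algorithm of \citet{Fu26}
take time exponential in $k$. \citet{BCFM26} gave a randomized algorithm polynomial in $k$,
which applies Lewis-weight sampling one coordinate at a time. A Gaussian location mixture is
a mixture of continuous products, so we expect that their method and a suitable discretization
would also give a polynomial bound in Theorem~\ref{thm:fpras}. That method does not provide a
formula, a deterministic algorithm, or a simple test.

Inequalities that bound a higher norm by a lower one on a restricted class of functions are
named after Nikolskii. \citet{BE06} proved such inequalities for shift-invariant spaces on an
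interval, with constants governed by the dimension of the space. We use the same two
properties, shift invariance and finite dimension, but we need constants that do not grow with
$n$. The ingredients we borrow are the bound on total sensitivity through an Auerbach basis,
familiar from coresets \citep{LS10}, and the hypercontractive inequality of \citet{Nel73}.
The upper bound in Theorem~\ref{thm:main} is the standard comparison of TV distance with trace
distance. The sampling density in Theorem~\ref{thm:fpras} is a ridge leverage function
\citep{Bach17}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Total Variation Distance} If $P$ and $Q$ have densities that differ by $f$, then
$\dtv(P,Q)=\frac12\|f\|_1$. The distance does not change when an invertible affine map is
applied to both distributions, or when both are multiplied by the same independent factor.

\paragraph{Notation} We write $\gamma$ for the density of $\cN(0,I_n)$. Unless stated
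otherwise, $X,Y,Z$ are independent with this law. The norms $\|\cdot\|_q$ refer to Lebesgue
measure. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius
(Hilbert--Schmidt) norm, and $\|\cdot\|_*$ for the trace norm.

\paragraph{Hypercontractivity} For $\rho\in(0,1)$, the Gaussian noise operator is
$U_\rho h(u)=\Ex\,h(\rho u+\sqrt{1-\rho^2}\,Z)$.

\begin{fact}[\citealp{Nel73}]\label{fact:nelson}
If $p>1$ and $s=1+(p-1)/\rho^2$, then every $h\in L^p(\gamma)$ satisfies
$(\Ex|U_\rho h(X)|^s)^{1/s}\le(\Ex|h(X)|^p)^{1/p}$.
\end{fact}

We use the following well-known limiting form \citep[see][]{BE85}. It is derived from
Fact~\ref{fact:nelson} in Appendix~\ref{app:prelim}.

\begin{proposition}\label{prop:hyper}
If $h\colon\R^n\to\R$ is measurable and $\inf h>0$, then
\[
  \Ex\exp\big(\rho^{-2}\,(U_\rho\log h)(X)\big)\le\big(\Ex\,h(X)\big)^{\rho^{-2}}.
\]
\end{proposition}

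\paragraph{Envelopes of Finite-Dimensional Spaces} The next statement is the sensitivity bound
mentioned above. Its proof is also in Appendix~\ref{app:prelim}.

\begin{proposition}\label{prop:envelope}
Let $V$ be a complex vector space of continuous functions in $L^1(\gamma)$, of dimension at
most $k$. There is a continuous $w\ge0$ with $\Ex\,w(Y)\le k$ such that
\[
  |H(y)|\le w(y)\,\Ex|H(Y)|\qquad\text{for all $H\in V$ and all $y\in\R^n$.}
\]
\end{proposition}

\section{A Dimension-Free Nikolskii Inequality}\label{sec:nik}

This section compares norms of exponential sums. We allow complex exponents, so that the
results apply both to densities and to characteristic functions.

\begin{definition}[\textbf{Exponential sum}]
A \emph{$k$-term exponential sum} is a function $F(x)=\sum_{j=1}^kb_je^{a_j^Tx}$ on $\R^n$,
with $b_j\in\C$ and $a_j\in\C^n$.
\end{definition}

\begin{definition}[\textbf{Normalized norms}]
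For $1\le q\le\infty$ let $N_q(F)=\|F\gamma\|_q/\|\gamma\|_q$. Explicitly,
\[
  N_q(F)=\big(\Ex|F(X/\sqrt q)|^q\big)^{1/q}\quad(q<\infty),\qquad
  N_\infty(F)=\sup_x|F(x)|e^{-\|x\|^2/2}.
\]
\end{definition}

All these norms agree on a single exponential. On general functions they can differ by factors
exponential in $n$. For instance, $F(x)=e^{-\|x\|^2/2}$ has $N_2(F)/N_1(F)=2^{n/4}$. The reason
is that $N_1$ and $N_2$ average over the laws of $X$ and $X/\sqrt2$, which are nearly singular
in high dimension. The next theorem says that such a gap requires many terms.

\begin{theorem}\label{thm:nik}
Every $k$-term exponential sum $F$ satisfies $N_q(F)\le k\,N_1(F)$ for all $1\le q\le\infty$.
\end{theorem}

The proof splits the argument of $F$ into two parts. Low rank gives a pointwise bound on $F$
by a product of one function of each part. The means of these two functions are computed with
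the parts independent. Because the bound is pointwise, we may then apply it with the parts
\emph{negatively correlated}, which lowers the variance of their sum. The correlation that
produces variance $1/q$ is exactly the one at which hypercontractivity controls the $q$th
moment.

\begin{proof}
Let $V$ be the span of the $k$ functions $y\mapsto e^{a_j^Ty/\sqrt2}$, and let $w$ be given by
Proposition~\ref{prop:envelope}. For every fixed $x$, the function $y\mapsto F((x+y)/\sqrt2)$
lies in $V$. Hence
\begin{equation}\label{eq:product}
  \Big|F\Big(\frac{x+y}{\sqrt2}\Big)\Big|\le g(x)\,w(y)\quad\text{for all }x,y\in\R^n,
  \qquad\text{where }g(x)=\Ex\Big|F\Big(\frac{x+Y}{\sqrt2}\Big)\Big|.
\end{equation}
We have $\Ex\,w(Y)\le k$. Since $(X+Y)/\sqrt2$ is a standard Gaussian, $\Ex\,g(X)=N_1(F)$.
Fix $t>0$ and put $g_t=g+t$ and $w_t=w+t$.

Let $q<\infty$ and $\rho=1/\sqrt{2q}$. For $u,z\in\R^n$, apply \eqref{eq:product} to
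\[
  x=\rho u+\sqrt{1-\rho^2}\,z,\qquad y=\rho u-\sqrt{1-\rho^2}\,z .
\]
Then $(x+y)/\sqrt2=u/\sqrt q$ does not depend on $z$. Take logarithms and average over
$z\sim\cN(0,I_n)$. Since $z$ and $-z$ have the same law, we get
\[
  \log|F(u/\sqrt q)|\le(U_\rho\log g_t)(u)+(U_\rho\log w_t)(u).
\]
Now use the Cauchy--Schwarz inequality, and then Proposition~\ref{prop:hyper} with
$\rho^{-2}=2q$:
\begin{align*}
  N_q(F)^q
  &\le\Big(\Ex\,e^{2q(U_\rho\log g_t)(X)}\Big)^{1/2}
      \Big(\Ex\,e^{2q(U_\rho\log w_t)(X)}\Big)^{1/2}\\
  &\le\big(\Ex\,g_t(X)\big)^q\big(\Ex\,w_t(X)\big)^q
  \;\le\;(N_1(F)+t)^q(k+t)^q .
\end{align*}
Letting $t\to0$ proves the claim for finite $q$. The case $q=\infty$ follows by letting
$q\to\infty$, because $F\gamma$ and $\gamma$ lie in $L^1\cap L^\infty$.
\end{proof}

\begin{remark}
For $q=\infty$ the constant is optimal up to a factor two. The Fej\'er kernel
$F(x)=\sum_{|j|<m}(1-|j|/m)e^{\im j\omega x}$ on $\R$ has $2m-1$ terms and is non-negative. It
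satisfies $N_\infty(F)\ge F(0)=m$, while $N_1(F)\to1$ as $\omega\to\infty$.
\end{remark}

In the other direction, doubling the exponent loses at most a factor $\sqrt k$.

\begin{lemma}\label{lem:doubling}
Every $k$-term exponential sum $F$ satisfies $N_q(F)\le\sqrt k\,N_{2q}(F)$ for all integers
$q\ge1$.
\end{lemma}

\begin{proof}
First let $q=1$. The kernel $K(x,y)=F((x+y)/2)$ is a sum of $k$ products of a function of $x$
and a function of $y$. Expand it in an $L^2(\gamma)$-orthonormal basis of the span of these
functions, and take the singular value decomposition of the coefficient matrix. This gives the
pointwise identity $K(x,y)=\sum_{j\le d}\sigma_j\varphi_j(x)\psi_j(y)$, where $d\le k$,
$\sigma_j\ge0$, and $(\varphi_j)$ and $(\psi_j)$ are orthonormal families. Since $(X+Y)/2$ has
the law of $X/\sqrt2$,
\[
  \sum_j\sigma_j^2=\Ex|K(X,Y)|^2=N_2(F)^2 .
\]
Since $F(x)=K(x,x)$, the Cauchy--Schwarz inequality gives
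$N_1(F)\le\sum_j\sigma_j\le\sqrt k\,N_2(F)$.

For general $q$, the function $H(x)=F(x/\sqrt q)^q$ is a $k^q$-term exponential sum with
$N_1(H)=N_q(F)^q$ and $N_2(H)=N_{2q}(F)^q$. Apply the first case to $H$ and take $q$th roots.
\end{proof}

\begin{corollary}\label{cor:sup}
Let $F$ be a $k$-term exponential sum on $\R^n$, where $n\le k$ and $k\ge2$. Then
$N_2(F)\le(2\sqrt k)^{\lceil\log_2k\rceil}N_\infty(F)$.
\end{corollary}

\begin{proof}
Assume $F\ne0$, and write $N_q$ for $N_q(F)$. Let $\ell=\lceil\log_2k\rceil$ and
$q=2^{\ell+1}\ge2k$. Applying Lemma~\ref{lem:doubling} $\ell$ times gives
$N_2\le k^{\ell/2}N_q$. Also,
\[
  N_q^q=\Big(\frac q{2\pi}\Big)^{n/2}\int\big|F(x)e^{-\|x\|^2/2}\big|^q\,dx
  \le\Big(\frac q2\Big)^{n/2}N_\infty^{q-2}N_2^2\le2^{\ell k/2}N_\infty^{q-2}N_2^2 .
\]
Together these give $(N_2/N_\infty)^{q-2}\le k^{\ell q/2}\,2^{\ell k/2}$, that is,
\[
  \log_2\frac{N_2}{N_\infty}\le\frac\ell2\Big(\log_2k+\frac{2\log_2k+k}{q-2}\Big)
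  \le\frac\ell2(\log_2k+2).
\]
The last step holds because $2\log_2k$ and $k$ are both at most $2k-2\le q-2$.
\end{proof}

\section{TV-Distance between Gaussian Mixtures}\label{sec:mix}

\paragraph{Reduction to Standard Form} Compute a Cholesky factor of $\Sigma$, and then apply
Gram--Schmidt orthogonalization to the whitened vectors $\mu_i-\mu_1$. This takes
$O(n^3+nk^2)$ operations. It yields affine coordinates in which $\Sigma=I_n$, $\mu_1=0$, and
all means vanish outside a set of at most $k$ coordinates. Under both mixtures the other
coordinates form an independent standard Gaussian, so we drop them. This changes neither $D$
nor $M$. It does not increase $\dhs$ or $\dcf$, since every affine function of the new
coordinates is an affine function of the old ones.

From now on we therefore assume $\Sigma=I_n$, $n\le k$ and $\|\mu_i\|\le R$. The difference of
the two densities is
\[
  f(x)=\sum_ic_i\,\gamma(x-\mu_i)=F(x)\gamma(x),\qquad
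  F(x)=\sum_ic_i\,e^{\mu_i^Tx-\|\mu_i\|^2/2}.
\]

\paragraph{The Formula and the Tests}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $N_1(F)=\|f\|_1=2D$. Using $\Ex\,e^{a^TX/\sqrt2}=e^{\|a\|^2/4}$, we get
\[
  N_2(F)^2=\sum_{i,j}c_ic_j
  \exp\Big(\frac{\|\mu_i+\mu_j\|^2}4-\frac{\|\mu_i\|^2+\|\mu_j\|^2}2\Big)=M^2 .
\]
Theorem~\ref{thm:nik} gives $M\le2kD$, and Lemma~\ref{lem:doubling} gives $2D\le\sqrt k\,M$.
After the reduction above, evaluating \eqref{eq:M} takes $O(nk^2)$ operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:halfspace}]
The characteristic functions of $P$ and $Q$ differ by $\phi(\xi)e^{-\|\xi\|^2/2}$, where
$\phi(\xi)=\sum_jc_je^{\im\mu_j^T\xi}$. Thus $N_\infty(\phi)=\dcf$, and
\[
  N_2(\phi)^2=\sum_{j,l}c_jc_l\,\Ex\,e^{\im(\mu_j-\mu_l)^TX/\sqrt2}=M^2 .
\]
With $\ell=\lceil\log_2k\rceil$, Theorem~\ref{thm:main} and Corollary~\ref{cor:sup} give
\begin{equation}\label{eq:cf}
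  D\le\frac{\sqrt k}2\,M\le\frac14(2\sqrt k)^{\ell+1}\dcf=\frac{\Lambda_k}{16k}\,\dcf .
\end{equation}

The supremum $\dcf>0$ is attained at some $\xi$, and $\xi\ne0$ because $\phi(0)=0$. Project
both mixtures onto $\theta=\xi/\|\xi\|$, and let $f_\theta$ be the difference of the two
densities on $\R$. Its Fourier transform at $\|\xi\|$ has modulus $\dcf$, so
$\|f_\theta\|_1\ge\dcf$. The function $f_\theta$ is a Gaussian density times a non-zero sum of
at most $k$ real exponentials. By Rolle's theorem it has at most $k-1$ zeros. The function
$t\mapsto\int_{-\infty}^tf_\theta$ is monotone on each interval cut out by these zeros, tends
to $0$ at $\pm\infty$, and is at most $\dhs$ in absolute value. Its total variation is
$\|f_\theta\|_1$, so $\dcf\le2(k-1)\dhs$. Combining this with \eqref{eq:cf} completes the proof.
\end{proof}

\paragraph{A Dominating Density} We turn to Theorem~\ref{thm:fpras}. Let $v(x)\in\R^k$ have
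entries $v_i(x)=\sqrt{\gamma(x-\mu_i)}$. Completing the square gives
\begin{equation}\label{eq:vv}
  v_i(x)v_j(x)=G_{ij}\,\gamma\Big(x-\frac{\mu_i+\mu_j}2\Big),\qquad
  G_{ij}=e^{-\|\mu_i-\mu_j\|^2/8}.
\end{equation}
Hence $G=\int vv^T\,dx$ is positive semi-definite. Define
\[
  A=G+\tfrac12M^2I_k,\qquad\kappa(x)=v(x)^TA^{-1}v(x),\qquad S=\int\kappa(x)\,dx .
\]
Here $M>0$ by Theorem~\ref{thm:main}, so $A$ is positive definite and $\kappa>0$.

\begin{lemma}\label{lem:dominate}
We have $S\le k$, and $|f(x)|\le2M\kappa(x)$ for all $x$.
\end{lemma}

\begin{proof}
The first claim holds because $S=\tr(A^{-1}G)$ and $G\preceq A$. Let $C$ be the diagonal matrix
with diagonal $c$. Then $f=v^TCv$ and $M^2=\tr(CGCG)$. Dropping the negative terms of
\eqref{eq:M} shows that $M^2\le2$, so $\lambda=M^2/2$ is at most $1$. Also
$\|c\|^2\le\sum_i|c_i|\le2$. Since $G_{ii}=1$,
\[
  \|A^{1/2}CA^{1/2}\|_F^2=\tr(CACA)=M^2+(2\lambda+\lambda^2)\|c\|^2\le4M^2 .
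\]
With $u=A^{-1/2}v(x)$ we get $|f(x)|=|u^TA^{1/2}CA^{1/2}u|\le2M\|u\|^2=2M\kappa(x)$.
\end{proof}

\paragraph{Discretization} Set
\[
  \tau=\frac{\epsilon M}{4k},\qquad h=\frac\tau{2k},\qquad T=\sqrt{2\ln(4k/\tau)} .
\]
Partition $\R$ into $J=O((R+T)/h)$ intervals: consecutive intervals of length $h$ that cover
$[-R-T,R+T]$, and two half-lines. Since $M\ge2D/\sqrt k$, we have
$\log J=O(\log\frac{k(R+2)}{\epsilon D})$. Products of these intervals partition $\R^n$ into
\emph{cells}. The algorithm never lists the cells. For a set $B$, write $f(B)=\int_Bf$ and
$\kappa(B)=\int_B\kappa$. Let $L=\sum_B|f(B)|$, where the sum is over all cells.

\begin{lemma}\label{lem:grid}
$(1-\epsilon/2)\,2D\le L\le2D$.
\end{lemma}

\begin{proof}
The upper bound is the triangle inequality. Let $B$ be a bounded cell, and let $\bar f$ be the
average of $f$ on $B$. Averaging over one coordinate at a time gives
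\[
  \int_B|f|-|f(B)|\le\int_B|f-\bar f|\le h\sum_{j=1}^n\int_B|\partial_jf| .
\]
Since $\|\partial_jf\|_1\le\sum_i|c_i|\,\Ex|X_j|\le2$, the bounded cells contribute at most
$2kh=\tau$ to $\|f\|_1-L$. By the Gaussian tail bound, the unbounded cells contribute at most
$\sum_i|c_i|\cdot2ne^{-T^2/2}\le\tau$. Finally, $2\tau\le\epsilon D$ by Theorem~\ref{thm:main}.
\end{proof}

\paragraph{The Final Algorithm} Draw $m=\lceil48k^2\epsilon^{-2}\ln(2/\delta)\rceil$
independent cells, choosing $B$ with probability $\kappa(B)/S$. For each of them compute
$W=S\,|f(B)|/\kappa(B)$. Return half of the average of these $m$ values.

\begin{proof}[Proof of Theorem~\ref{thm:fpras}]
We have $\Ex\,W=L$. By Lemma~\ref{lem:dominate}, the lower bound of Theorem~\ref{thm:main},
and Lemma~\ref{lem:grid},
\[
  0\le W\le2kM\le4k^2D\le4k^2L .
\]
By the Chernoff bound, the average lies within $\epsilon L/2$ of $L$, except with probability
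at most $2\exp(-m\epsilon^2/(48k^2))\le\delta$. In that case Lemma~\ref{lem:grid} shows that
the output lies in $[(1-\epsilon)D,(1+\epsilon)D]$.

It remains to sample a cell. The matrix $A^{-1}$ is computed once, in $O(k^3)$ operations. By
\eqref{eq:vv}, every product of intervals satisfies
\[
  \kappa(E_1\times\dots\times E_n)=\sum_{i,j}(A^{-1})_{ij}G_{ij}
  \prod_{l=1}^n\Pr\Big[X_l+\frac{\mu_{i,l}+\mu_{j,l}}2\in E_l\Big].
\]
Start with $E_l=\R$ for all $l$, and treat the coordinates in order. While $E_l$ consists of
more than one interval of the partition, split it into two halves, and keep one of them with
probability proportional to the $\kappa$-mass of the resulting box. The probabilities
telescope, so the final cell has the required law. If we store the $k^2$ products over the
finished coordinates, each split costs $O(k^2)$ operations. There are $O(k\log J)$ splits, and
computing $f(B)$ costs another $O(k^2)$ operations. One sample therefore costs
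$O(k^3\log J)$, which gives the stated total.
\end{proof}

\section{Conclusion}

For Gaussian location mixtures, the TV distance equals an explicit Euclidean norm up to a
factor polynomial in the number of components, in every dimension. Two quantitative gaps
remain. The best factor in the lower bound of Theorem~\ref{thm:main} is of order between
$\sqrt k$ and $k$, and we do not know whether the factor in Theorem~\ref{thm:halfspace} can be
made polynomial.

Our results do not cover mixtures with unrestricted covariance matrices, and
Proposition~\ref{prop:unequal} shows that the natural extension of \eqref{eq:M} fails for
them. We leave open whether their TV distance can be approximated with relative error in time
polynomial in both $n$ and $k$.

\appendix

\paragraph{Structure of the Appendix} Appendix~\ref{app:prelim} proves the two standard
propositions of Section~\ref{sec:prelim}. Appendix~\ref{app:general} proves
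Theorem~\ref{thm:general}. Appendix~\ref{app:tight} gives the examples that limit
Theorem~\ref{thm:main}.

\section{Proofs omitted from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Proposition~\ref{prop:hyper}]
We may assume $\Ex\,h(X)<\infty$. Let $p>1$ and $s=1+(p-1)/\rho^2$. Jensen's inequality gives
$\exp(\frac1pU_\rho\log h)\le U_\rho(h^{1/p})$. Applying Fact~\ref{fact:nelson} to $h^{1/p}$,
we get
\[
  \Ex\exp\Big(\frac sp\,(U_\rho\log h)(X)\Big)\le\big(\Ex\,h(X)\big)^{s/p}.
\]
As $p\to\infty$ we have $s/p\to\rho^{-2}$, and the claim follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:envelope}]
Let $d=\dim V$. The map $H\mapsto\Ex|H(Y)|$ is a norm on $V$, because the functions are
continuous. Choose $u_1,\dots,u_d$ in its unit ball so that the modulus of their determinant,
taken in some fixed basis, is as large as possible. They form a basis of $V$. If
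$H=\sum_jt_ju_j$, then Cramer's rule and maximality give $|t_j|\le\Ex|H(Y)|$. Hence
$w=\sum_j|u_j|$ has the required properties.
\end{proof}

\section{General Gaussian-Perturbed Distributions}\label{app:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $a\in\R^n$, let $v_a=\sqrt{\gamma(\cdot-a)}$. These are unit vectors in $L^2(\R^n)$ with
$\langle v_a,v_b\rangle=e^{-\|a-b\|^2/8}$. For a finite signed measure $\nu$, define the
trace-class operator $T_\nu=\int v_av_a^T\,d\nu(a)$. Then $M=\|T_{\alpha-\beta}\|_F$. The trace
of $T_\nu$ composed with multiplication by the sign of $\nu*\gamma$ equals $\|\nu*\gamma\|_1$,
so
\begin{equation}\label{eq:trace}
  \|\nu*\gamma\|_1\le\|T_\nu\|_* .
\end{equation}

The non-zero eigenvalues of $T_{(\alpha+\beta)/2}$ are the non-zero $\lambda_j$. Let $\Pi$
project onto its top $r$ eigenvectors. For a probability measure $\nu$, put
\[
  e(\nu)=\int\|v_a-\Pi v_a\|_2^2\,d\nu(a)=1-\tr(\Pi T_\nu\Pi).
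\]
Then $e(\alpha)+e(\beta)=2\eta_r$, and so $\sqrt{e(\alpha)}+\sqrt{e(\beta)}\le2\sqrt{\eta_r}$.
Every unit vector $v$ satisfies $\|vv^T-\Pi vv^T\Pi\|_*\le2\|v-\Pi v\|_2$. By Jensen's
inequality,
\begin{equation}\label{eq:gentle}
  \|T_\nu-\Pi T_\nu\Pi\|_*\le2\sqrt{e(\nu)} .
\end{equation}
The operator $\Pi T_{\alpha-\beta}\Pi$ has rank at most $r$ and Frobenius norm at most $M$.
Thus \eqref{eq:trace} and \eqref{eq:gentle} give $2\dtv(P,Q)\le\sqrt r\,M+4\sqrt{\eta_r}$,
which is the upper bound.

For the lower bound, note that $a\mapsto\Pi v_av_a^T\Pi$ is a bounded map into a real space of
dimension $r(r+1)/2$. In finite dimension, the mean of an integrable random vector lies in the
convex hull of its range. By Carath\'eodory's theorem there is therefore a probability measure
$\alpha'$ with at most $r(r+1)/2+1$ atoms such that $\Pi T_{\alpha'}\Pi=\Pi T_\alpha\Pi$. In
particular $e(\alpha')=e(\alpha)$. Choose $\beta'$ in the same way. By \eqref{eq:gentle},
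\[
  \|T_{\alpha-\beta}-T_{\alpha'-\beta'}\|_*\le4\sqrt{e(\alpha)}+4\sqrt{e(\beta)}
  \le8\sqrt{\eta_r}.
\]
Let $D'$ and $M'$ be the TV distance and the kernel distance for the pair $\alpha',\beta'$.
Then $|\dtv(P,Q)-D'|\le4\sqrt{\eta_r}$ by \eqref{eq:trace}, and $|M-M'|\le8\sqrt{\eta_r}$. The
new pair has at most $K=r^2+r+2\ge4$ atoms in total, so Theorem~\ref{thm:main} gives
\[
  \dtv(P,Q)\ge\frac{M-8\sqrt{\eta_r}}{2K}-4\sqrt{\eta_r}\ge\frac M{2K}-5\sqrt{\eta_r}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:ppca}
Let $\alpha\neq\beta$ be mixtures of $\cN(\mu_i,S_i)$ for $1\le i\le k$, where each $S_i$ has
rank at most $d$ and operator norm at most $s>0$. Then $P$ and $Q$ are mixtures of
$\cN(\mu_i,I_n+S_i)$, and $M^2$ is a sum of $k^2$ Gaussian integrals. For $u$ in the range of
$S_i$, write
\[
  v_{\mu_i+u}(x)=e^{-\|u\|^2/8}\,e^{(u/2)^T(x-\mu_i)-\|u/2\|^2/2}\,v_{\mu_i}(x)
\]
and expand the middle factor in Hermite polynomials of the coordinates in that range. The
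squared norms of the parts of degree $0,1,2,\dots$ form the Poisson distribution with mean
$\|u\|^2/4$. If $u\sim\cN(0,S_i)$ and $N$ has this Poisson law given $u$, then
\[
  \Ex(1+1/s)^N=\Ex\,e^{\|u\|^2/(4s)}\le2^{d/2}.
\]
The parts of degree at most $\ell$, for all $i$ together, lie in a space of dimension at most
$r=k(\ell+1)^d$. The top eigenspace minimizes the mean squared residual among spaces of
dimension at most $r$, so Markov's inequality gives $\eta_r\le2^{d/2}(1+1/s)^{-\ell}$. For
fixed $d$ and $s$, some $\ell=O(\log(2k/M))$ therefore makes $5\sqrt{\eta_r}\le M/(4K)$, where
$K=r^2+r+2$. Theorem~\ref{thm:general} then gives $M/(4K)\le\dtv(P,Q)\le\sqrt r\,M$.
\end{remark}

\section{Limits of the Formula}\label{app:tight}

\begin{proposition}\label{prop:tight}
\begin{enumerate}
\item For even $k$, the supremum of $D/M$ over all instances is $\sqrt k/2$.
\item For odd $k\ge3$, the supremum of $M/D$ is at least $\sqrt{k-1}/2$.
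\item Suppose that for every choice of $k$ means there is a Euclidean norm $|\cdot|$ with
$D\le|c|\le\Gamma D$ for all weights. Then $\Gamma\ge\sqrt{\lfloor k/2\rfloor}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\alpha$ and $\beta$ be uniform on disjoint halves of the means, and let all distances
between means tend to infinity. Then $D\to1$ and $M^2\to4/k$.

(2) Let $k=2n+1$. Let $P$ be the uniform mixture of $\cN(\pm te_j,I_n)$ for $1\le j\le n$, and
let $Q=\cN(0,I_n)$. Then $F(x)=\frac1ne^{-t^2/2}\sum_j\cosh(tx_j)-1$, and
\[
  (2D)^2\le\Ex\,F(X)^2=\frac{\cosh(t^2)-1}n,\qquad
  M\ge|\Ex\,F(X/\sqrt2)|=1-e^{-t^2/4}.
\]
Hence $\liminf_{t\to0}M/D\ge\sqrt{n/2}=\sqrt{k-1}/2$.

(3) Let $m=\lfloor k/2\rfloor$ and $u_j=(e_{2j-1}-e_{2j})/m\in\R^k$ for $1\le j\le m$. Each
$u_j$ and each sum $\sum_j\pm u_j$ is a difference of probability vectors. As the means move
apart, the corresponding TV distances tend to $1/m$ and $1$ respectively. The average of
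$|\sum_j\pm u_j|^2$ over all signs equals $\sum_j|u_j|^2$. In the limit this gives
$1\le\Gamma^2/m$.
\end{proof}

By \eqref{eq:vv}, the kernel in \eqref{eq:M} is the squared Bhattacharyya coefficient of two
components. For Gaussian densities $g_i$ with different covariances, this suggests the formula
$\widetilde M^2=\sum_{i,j}c_ic_j(\int\sqrt{g_ig_j})^2$. It does not give a lower bound on $D$,
even for three components on the line.

\begin{proposition}\label{prop:unequal}
Let $P=\frac12\cN(-t,1)+\frac12\cN(t,1)$ and $Q=\cN(0,1+t^2)$. Then $D/\widetilde M\to0$ as
$t\to0$.
\end{proposition}

\begin{proof}
Put $u=t^2$. By Taylor expansion in $L^1$, both densities equal
$\gamma+\frac u2\gamma''+O(u^2)$, so $D=O(u^2)$. On the other hand,
\[
  \widetilde M^2=\frac32+\frac12e^{-u}-\frac{4\sqrt{1+u}}{2+u}\,e^{-u/(4+2u)}
  =\frac3{16}u^2+O(u^3).\qedhere
\]
\end{proof}

\end{document}
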